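\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Constant mean curvature foliations of asymptotically \\ hyperbolic spaces without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
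\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}

\begin{document}

\maketitle

\begin{abstract}
Mazzeo and Pacard associated a constant mean curvature foliation near infinity to each nondegenerate metric of constant scalar curvature in the conformal infinity of a weakly Poincar\'e-Einstein space. We study what happens without nondegeneracy. If the compactification is real analytic, a foliation exists for every conformal infinity other than the round sphere. For the round sphere we give an explicit analytic metric with no such foliation at all. For smooth metrics, a foliation always exists when the Yamabe invariant vanishes, and it exists for every nonround conformal infinity when the third order term of the metric is generic. Genericity cannot be dropped if the leaves are to have bounded width.
\end{abstract}

\section{Introduction}
A foliation of an end of a complete manifold by closed hypersurfaces of constant mean curvature (CMC) provides a radial coordinate which is tied to the geometry. For asymptotically hyperbolic $3$-manifolds with a round sphere at infinity, such foliations were constructed and characterized, under conditions on the mass, by Rigger \cite{Ri}, Neves and Tian \cite{NT} and Nerz \cite{Ne}. For a general conformal infinity the basic result is that of Mazzeo and Pacard \cite{MP}, which requires a nondegenerate solution of a Yamabe-type equation on the boundary. Our aim is to remove this requirement.

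Let $(M^{n+1},g)$, $n\geq 2$, be conformally compact and asymptotically hyperbolic. Ends can be treated one at a time, so we take $\del M$ connected. Near $\del M$ we use the normal form of Graham and Lee \cite{GL}, and assume throughout that
\begin{equation}
g=\frac{dx^2+h(x)}{x^2},\qquad h(x)=h_0+h_1\,x+x^2\,G(x,x\log x),
\label{eq:nf}
\end{equation}
where $h_0$, $h_1$ and the two-parameter family of tensors $G$ are $\calC^\infty$. Put $h_2=G(0,0)$. The logarithm is allowed in order to include Poincar\'e-Einstein metrics with $n$ even \cite{CDLS}. We call $g$ \emph{smooth} if $G$ does not depend on its second argument, and then $h_3$ is the coefficient of $x^3$ in $h(x)$. We say that $g$ has a \emph{convergent expansion} if $G$ is a power series which converges near $(0,0)$ in the $\calC^2$ norm on $\del M$. This holds if $g$ has a real analytic compactification. For $n\geq 3$, $g$ is \emph{weakly Poincar\'e-Einstein} if $h_1=0$ and $-h_2$ is the Schouten tensor $P_{h_0}$.

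The \emph{width} of a hypersurface $\Sigma$ is $\log(\max_\Sigma x/\min_\Sigma x)$. A foliation has \emph{bounded width} if the widths of its leaves are bounded; the foliations in Theorems 1.1 and 1.2 of \cite{MP} have this property. Foliations which agree near infinity are identified. Stability refers to volume preserving variations.

For weakly Poincar\'e-Einstein metrics, Theorem 1.1 of \cite{MP} gives a unique CMC foliation if $[h_0]$ has negative Yamabe invariant. If the invariant is positive, it gives one foliation for each nondegenerate constant scalar curvature metric. It gives nothing if the invariant is zero, or if all these metrics are degenerate, as happens on $S^1\times S^{n-1}$ when the length of the circle is a multiple of $2\pi/\sqrt{n-2}$. We prove the following.

\begin{theorem}
Let $g$ be weakly Poincar\'e-Einstein, $n\geq 3$, and suppose that $(\del M,h_0)$ is not conformal to the round sphere.
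\begin{enumerate}
\item[(i)] If the Yamabe invariant of $[h_0]$ is zero, there is exactly one CMC foliation of bounded width near infinity.
\item[(ii)] If $g$ has a convergent expansion, there is a CMC foliation near infinity.
\item[(iii)] There is an open dense set $\calG\subset\calC^\infty(\del M)$, depending only on $h_0$, such that a CMC foliation exists near infinity whenever $g$ is smooth and $\tr^{h_0}h_3\in\calG$.
\end{enumerate}
In each case the foliation has bounded width, its leaves are stable, and their rescaled induced metrics converge to a minimizer of the Yamabe functional of $[h_0]$.
\label{th:1}
\end{theorem}

Note that the conformal class is not perturbed in (iii).

As in \cite{MP}, this is a case of a more general statement. Set
\[
\kappa_1=\tfrac12\tr^{h_0}h_1,\qquad \kappa_2=\tr^{h_0}h_2-\tfrac12|h_1|^2,\qquad
\mathbb L=-\Delta_{h_0}-\tfrac{n-2}{2}\kappa_2 .
\]
For $n\geq 3$ let
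\[
\calY=\inf\Big\{\int_{\del M}w\,\mathbb Lw:\ \|w\|_{L^{2n/(n-2)}}=1\Big\},\qquad
\calY_n=\tfrac{n(n-2)}4|S^n|^{2/n},
\]
and for $n=2$ let $\calY=-\int\kappa_2$ and $\calY_2=4\pi$. Integrals over $\del M$ use the volume form of $h_0$. The Yamabe-type equation of \cite{MP} for the metric $u^{-2}h_0$, with its volume normalized, is
\begin{equation}
u\Delta_{h_0}u-\tfrac n2|du|^2-\kappa_2u^2=\mbox{const.},\qquad \int(u^{-n}-1)=0 .
\label{eq:yam}
\end{equation}
Its solutions are the critical points of a functional $J_0$ described in \S4. We call a solution nondegenerate if the Hessian of $J_0$ is. This agrees with the notion in \cite{MP} when the constant in (\ref{eq:yam}) is nonzero.

\begin{theorem}
Let $n\geq2$ and $\kappa_1\equiv0$.
\begin{enumerate}
\item[(i)] If $\calY=0$, there is exactly one CMC foliation of bounded width.
\item[(ii)] If $\calY<\calY_n$ and $g$ has a convergent expansion, there is a CMC foliation.
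\item[(iii)] If $\calY<\calY_n$, there is an open dense set $\calG\subset\calC^\infty(\del M)$, depending only on $h_0,h_1,h_2$, such that a CMC foliation exists whenever $g$ is smooth and $\tr^{h_0}h_3\in\calG$.
\item[(iv)] For any value of $\calY$, the leaves of a CMC foliation of bounded width are eventually graphs $x=\e\,u(\e)$, where $u(\e)$ accumulates in $\calC^{2,\alpha}$, as $\e\to0$, on a nonempty compact connected set of solutions of (\ref{eq:yam}). Each nondegenerate solution arises from exactly one such foliation.
\end{enumerate}
In (i)--(iii) the leaves are stable graphs $x=\e\,u(\e)$, and $u(\e)$ converges to a minimizing solution of (\ref{eq:yam}).
\label{th:2}
\end{theorem}

For a weakly Poincar\'e-Einstein metric, $\mathbb L$ is the conformal Laplacian. By the theorem of Aubin and Schoen (see \cite{LP}), $\calY<\calY_n$ unless $h_0$ is conformally round. Hence Theorem~\ref{th:2} implies Theorem~\ref{th:1}.

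Neither the exclusion of the sphere nor the convergence of the expansion can be omitted from Theorem~\ref{th:1}(ii). Let $X_0,\ldots,X_{n+1}$ be the coordinates of the hyperboloid model of $(\HH^{n+1},g_\HH)$, with $X_0\geq1$.

\begin{theorem}
\begin{enumerate}
\item[(i)] For $n\geq 2$, the metric
\[
g=\exp\big(2X_1/X_0^{\,n+3}\big)\,g_\HH
\]
has no CMC foliation near infinity. It has a real analytic compactification, and it is weakly Poincar\'e-Einstein if $n\geq3$.
\item[(ii)] For $n\geq3$, there is a smooth weakly Poincar\'e-Einstein metric, whose conformal infinity is not the round sphere, with no CMC foliation of bounded width.
\end{enumerate}
\label{th:3}
\end{theorem}

Part (i) makes no assumption on the stability, curvature or width of the leaves. Thus the round sphere is the only conformal infinity for which an analytic weakly Poincar\'e-Einstein metric can fail to have a CMC foliation.

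Mazzeo and Pacard also treat the cases $\kappa_1>0$ and $\kappa_1<0$, and they doubt that foliations exist when $\kappa_1$ changes sign. In that case there is not even one leaf.

\begin{theorem}
If $\kappa_1$ changes sign, there is a $\delta>0$ such that no smooth compact domain whose complement lies in $\{x<\delta\}$ has CMC boundary.
\label{th:4}
\end{theorem}

Finally, we note two classes of spaces for which there is no exceptional case.

\begin{corollary}
Let $n\geq3$. Every complete Poincar\'e-Einstein manifold with a convergent expansion has a CMC foliation near infinity, and so does every end of a convex cocompact hyperbolic manifold.
\end{corollary}

Indeed, a hyperbolic end has $h(x)=h_0-x^2P_{h_0}+\frac14x^4P_{h_0}^2$ \cite[Theorem 7.4]{FG}. So in both cases Theorem~\ref{th:1} leaves only the round sphere. For $h_0$ round, the level sets of $x$ in a hyperbolic end are CMC, and a complete Poincar\'e-Einstein manifold is $\HH^{n+1}$ \cite{LQS}.

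We find the leaves by minimizing area at fixed volume, rather than by prescribing the mean curvature. Existence when $\calY=0$ is then an easy application of the implicit function theorem. Gaia, Mazzeo and Miranda \cite{GMM} have already produced CMC hypersurfaces near infinity, by working with functions of mean zero, in a family of Schottky manifolds whose Yamabe invariant crosses zero. In the degenerate case we use a finite dimensional reduction, as in \cite{PX} for small CMC spheres and in \cite{CCR}, \cite{ENS} for the Yamabe functional. This gives a hypersurface for each large volume. The difficulty is that these may jump or cross as the volume varies, and we overcome it using o-minimality.

We assume more regularity than the $\calC^{3,\alpha}$ of \cite{MP}. We also leave open whether foliations of unbounded width can occur in Theorems~\ref{th:2}(i) and~\ref{th:3}(ii).

The next section contains the mean curvature operator. In \S3 we prove a priori estimates for the leaves of a foliation, and in \S4 we compute and reduce the area functional. Theorem~\ref{th:2} is proved in \S5, and the nonexistence results in \S6.

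\section{Asymptotically hyperbolic metrics}
Normals point toward $\del M$, and the mean curvature is the sum of the principal curvatures.

\subsubsection*{Mean curvature of graphs}
Let $m=dV_{h(x)}/dV_{h_0}$ and
\[
\kappa=x\,\del_x\log m=\kappa_1x+\kappa_2x^2+o(x^2).
\]
For a positive function $U$ on $\del M$, put $W=(1+h^{ij}(x)U_iU_j)^{1/2}$. The unit normal of the graph $x=U(y)$ for the metric $x^2g$ is $W^{-1}(-\del_x+h^{ij}U_j\del_i)$. Taking its divergence and changing conformally to $g$, we find
\begin{equation}
H=\frac{n-\kappa}{W}+x\left(\frac1m\nabla_i\Big(\frac{m\,h^{ij}U_j}{W}\Big)+\frac{\del_xW}{W^2}\right)\qquad\mbox{at } x=U.
\label{eq:H}
\end{equation}
Here $\nabla$ is the connection of $h_0$, applied with $x$ fixed. For $|dU|\leq1$ this gives
\begin{equation}
H=\frac{n-\kappa}W+U\,a^{ij}\nabla_i\nabla_jU+\calO\big(U|dU|(U+|dU|)\big),
\label{eq:H2}
\end{equation}
where $a^{ij}=h_0^{ij}+\calO(U+|dU|^2)$. In particular the level sets of $x$ have mean curvature $n-\kappa$.

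\subsubsection*{Rescaling}
Suppose that $\kappa_1\equiv0$, and put $k=\kappa/x^2$. By (\ref{eq:nf}), $h$, $\del_xh$, $m$ and $k$ are smooth functions of $(x,x\log x,y)$. They are convergent power series in the first two variables if $G$ is. If $x=\e u$, then $x\log x=\eta u+\e u\log u$, where $\eta=\e\log\e$.

Consider a map which depends on $\e$ and on a variable in an open subset of a Banach space. We call it \emph{admissible} if it is obtained by setting $\eta=\e\log\e$ in a smooth map of $(\e,\eta,\cdot)$ defined near $\e=\eta=0$. We require the latter map to be analytic when $g$ has a convergent expansion, and independent of $\eta$ when $g$ is smooth.

Write the mean curvature of the graph $x=\e u$ as $n+\e^2\calN_\e(u)$. By (\ref{eq:H}), and because $\calC^{0,\alpha}$ is a Banach algebra, $\calN_\e$ is an admissible map from positive functions in $\calC^{2,\alpha}$ to $\calC^{0,\alpha}$. Moreover
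\[
\calN_0(u)=u\Delta_{h_0}u-\tfrac n2|du|^2-\kappa_2u^2 .
\]

\section{CMC foliations}
By a CMC foliation near infinity we mean a smooth foliation of the complement of a compact set by closed connected CMC hypersurfaces $\Sigma_t=\del\Omega_t$, where the compact domains $\Omega_t$ increase and exhaust $M$.

Comparing a leaf with the level sets of $x$ which touch it from either side gives
\begin{equation}
|H-n|\leq C\max_\Sigma x,\qquad\mbox{and}\qquad |H-n|\leq C\max_\Sigma x^2\quad\mbox{if }\kappa_1\equiv0.
\label{eq:Hn}
\end{equation}

\subsubsection*{Limits of leaves}
Let $p_j=(x_j,y_j)$ tend to $\del M$. Take normal coordinates for $h_0$ at $y_j$, and divide these and $x$ by $x_j$. Then $g$ converges smoothly on compact sets to the upper half-space metric.

A set of locally finite perimeter in $\HH^{n+1}$ will be called a \emph{minimizer} if it minimizes $\mathrm{Area}-n\,\mathrm{Vol}$ under compactly supported changes. We use the standard compactness and regularity theory of almost minimizing boundaries \cite[Part III]{Ma}. In particular, the boundary of a minimizer is an analytic hypersurface with $H=n$ away from a closed singular set of dimension at most $n-7$, and its regular part is dense.

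\begin{lemma}
Far enough out, the leaves of a CMC foliation have uniformly bounded area in unit balls. If $p_j\in\Sigma_{t_j}$ and $t_j\to\infty$, then in the coordinates above a subsequence of $\Omega_{t_j}$ converges to a minimizer $\Omega_\infty$ with $(1,0)\in\del\Omega_\infty$. The convergence is smooth near each regular point of $\del\Omega_\infty$.
\label{le:limit}
\end{lemma}

\begin{proof}
The unit normal field $\nu$ of the foliation satisfies $\dv\nu=H(p)$, where $H(p)$ is the mean curvature of the leaf through $p$. By the divergence theorem, each $\Omega_t$ minimizes $\mathrm{Area}(\del\Omega)-\int_\Omega H(p)$ under changes supported in the foliated region. By (\ref{eq:Hn}), $H(p)\to n$ at infinity. The assertions now follow from the theory just quoted and from Schauder estimates.
\end{proof}

The next lemma is a version, for possibly singular minimizers, of the characterization of horospheres by reflection due to do Carmo and Lawson \cite{dCL}.

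\begin{lemma}
A minimizer $\Omega$ with $\{x>b\}\subset\Omega\subset\{x>a\}$, where $0<a<b$, has the form $\{x>c\}$.
\label{le:horo}
\end{lemma}

\begin{proof}
Let $B$ be a Euclidean half-ball centered on $\{x=0\}$, and let $\Omega^*$ be the image of $\Omega$ under the hyperbolic reflection in $\del B$. The set $D=(\Omega\setminus\Omega^*)\cap B$ is relatively compact in $\HH^{n+1}$. So $\Omega_1=\Omega\setminus D$ is a competitor for $\Omega$, and $\Omega_2=\Omega^*\cup D$ is a competitor for $\Omega^*$. Inside $B$ they equal $\Omega\cap\Omega^*$ and $\Omega\cup\Omega^*$.

Since $\del B$ is totally geodesic and $\del\Omega$ has $H=n$, these meet in a set of zero area. Near every other point of $\del B$, the sets $\Omega$ and $\Omega^*$ are both full or both empty. Thus no perimeter is created along $\del B$. By submodularity of the perimeter, the energies of $\Omega_1$ and $\Omega_2$ in a large ball add up to at most those of $\Omega$ and $\Omega^*$. Hence $\Omega_1$ is a minimizer too.

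No component $S$ of the regular part of the boundary of a minimizer is bounded. Indeed, if $V$ is the hyperbolic cosine of the distance to a point, then $\Delta_SV=n(V-\del_\nu V)>0$. For bounded $S$, cutting off near the singular set would give $\int_S\Delta_SV=0$.

Therefore each component $S$ of the regular part of $\del\Omega$ shares an open piece with $\del\Omega_1$. Removing the singular set of $\del\Omega_1$ does not disconnect $S$, so $S\subset\del\Omega_1$ by analytic continuation. Exchanging the roles of the two sets gives $\del\Omega=\del\Omega_1$. The outer normals agree, because the mean curvature determines them. So $D$ has measure zero, that is, $\Omega\cap B\subset\Omega^*$.

Now let $B$ increase to either of the two half-spaces bounded by a vertical hyperplane. We find that $\Omega$ is symmetric in every such hyperplane. Its boundary is therefore a union of horospheres $\{x=c\}$. Since $H=n$, the set $\Omega$ lies just above each of them, so there is only one.
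\end{proof}

\subsubsection*{Foliations of bounded width}
We label each leaf by the number $\e$ for which $\{x=\e\}$ encloses the same volume. This is a continuous, strictly monotone parameter, and $\min_\Sigma x\leq\e\leq\max_\Sigma x$.

\begin{proposition}
Let $\kappa_1\equiv0$. For small $\e$, the leaves of a CMC foliation of bounded width are graphs $x=\e\,u(\e)$. The functions $\log u(\e)$ form a precompact family in $\calC^{2,\alpha}$, and every limit of $u(\e)$ as $\e\to0$ solves (\ref{eq:yam}).
\label{pr:compact}
\end{proposition}

\begin{proof}
By Lemmas~\ref{le:limit} and~\ref{le:horo}, the angle between the normal of a leaf and $-\del_x$ tends uniformly to zero. Successive crossings of a leaf by a vertical segment would have opposite signs, so there is only one crossing. Thus the leaf is a graph $x=\e u$, with $C^{-1}\leq u\leq C$ and $\e|du|\to0$. By (\ref{eq:H2}) and (\ref{eq:Hn}),
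\[
u\,a^{ij}\nabla_i\nabla_ju=\big(\tfrac n2+o(1)\big)|du|^2+\calO(1),\qquad a^{ij}=h_0^{ij}+o(1).
\]
Suppose that $L=\max|du|\to\infty$ along a sequence. Dilate by $L$ about a point where the maximum is attained. The $W^{2,p}$ estimates give a $\calC^1_{\mathrm{loc}}$ limit $u$ on $\RR^n$ with
\[
u\Delta u=\tfrac n2|du|^2,\qquad C^{-1}\leq u\leq C,\qquad |du(0)|=1.
\]
Then $u^{(2-n)/2}$, or $\log u$ if $n=2$, is bounded, harmonic and nonconstant, which is impossible.

So $du$ is bounded. The $W^{2,p}$ and Schauder estimates for (\ref{eq:H}) now bound $u$ in $\calC^{2,\beta}$ for every $\beta<1$. Passing to the limit in $\calN_\e(u)=\mbox{const.}$ and in the volume normalization gives (\ref{eq:yam}).
\end{proof}

\section{Geometric calculations}
In this section and the next, $\kappa_1\equiv0$.

\subsubsection*{Area at fixed volume}
Compare the graph $x=\e u$ with the level set $\{x=\e\}$. Write the difference of the enclosed volumes as $\e^{-n}\calV_\e(u)$, and the difference of the values of $\mathrm{Area}-n\,\mathrm{Vol}$ as $\e^{2-n}\calE_\e(u)$. The area element of the graph is $x^{-n}mW$, and $\del_x(x^{-n}m)=(\kappa-n)x^{-n-1}m$. Hence
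\begin{align}
\calV_\e(u)&=\int_{\del M}\int_u^1t^{-n-1}m(\e t)\,dt,\label{eq:V}\\
\calE_\e(u)&=\int_{\del M}\left(\frac{u^{-n}m(\e u)\,|du|^2_{h(\e u)}}{1+W}+\int_1^ut^{1-n}(km)(\e t)\,dt\right).\label{eq:E}
\end{align}
Both functionals are admissible.

Let $\calX$ and $\calX'$ be the spaces of functions of mean zero in $\calC^{2,\alpha}$ and $\calC^{0,\alpha}$. For $\phi$ in a bounded subset of $\calX$ and $\e$ small, there is a unique constant $\lambda>0$ such that $u_\e(\phi)=\lambda e^{-\phi}$ satisfies $\calV_\e=0$. By the implicit function theorem $u_\e(\phi)$ is admissible, and so is
\[
J_\e(\phi)=\calE_\e(u_\e(\phi)).
\]
Up to an additive constant and a positive factor, $J_\e$ is the area functional on graphs enclosing a fixed volume. The first variation formula gives $dJ_\e(\phi)\psi=\int\Gamma_\e(\phi)\,\psi$, where
\[
\Gamma_\e(\phi)=\big(\calN_\e(u)-\overline{\calN}\big)\,u^{-n}m(\e u)\in\calX',\qquad u=u_\e(\phi),
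\]
and $\overline\calN$ is the average of $\calN_\e(u)$ with weight $u^{-n}m(\e u)$. So for $\e>0$ the critical points of $J_\e$ are the CMC graphs, and its local minima are stable. The critical points of $J_0$ correspond to the solutions of (\ref{eq:yam}).

The map $\Gamma_\e$ is admissible. Its linearization $D\Gamma_0(\phi):\calX\to\calX'$ is a compact perturbation of the isomorphism $\psi\mapsto-\dv(u^{2-n}\nabla\psi)$, and so is Fredholm of index zero.

\subsubsection*{The limiting functional}
For $n\geq3$ put $w=u_0(\phi)^{(2-n)/2}$. Then
\begin{equation}
J_0=\frac{2}{(n-2)^2}\int w\,\mathbb Lw+\mbox{const.},\qquad\int w^{\frac{2n}{n-2}}=|\del M|.
\label{eq:J3}
\end{equation}
For $n=2$,
\begin{equation}
J_0=\int\Big(\tfrac12|d\phi|^2-\kappa_2\phi\Big)-\frac{\calY}2\log\Big(\frac1{|\del M|}\int e^{2\phi}\Big).
\label{eq:J2}
\end{equation}

\begin{lemma}
If $\calY<\calY_n$, the set $\calK\subset\calX$ of minimum points of $J_0$ is nonempty and compact. If $\calY=0$, then $J_0$ has only one critical point, and it is a nondegenerate minimum.
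\label{le:K}
\end{lemma}

\begin{proof}
The first statement is classical. For $n\geq3$, the argument of Trudinger and Aubin \cite[\S4]{LP} applies to any smooth potential and gives a smooth positive minimizer. Multiplying the Euler-Lagrange equation by $w^{1+2\delta}$, with $\delta$ small, and using the sharp Sobolev inequality and $\calY<\calY_n$, bounds all minimizers in $L^{(1+\delta)2n/(n-2)}$. Elliptic estimates and the Harnack inequality then give compactness.

For $n=2$, the logarithm in (\ref{eq:J2}) lies between $0$ and $\frac1{4\pi}\int|d\phi|^2+C$, by the inequalities of Jensen and Moser-Trudinger \cite{Fo}. So $J_0$ is coercive on $H^1$ when $\calY<4\pi$, and the direct method and elliptic estimates apply.

Let $\calY=0$. If $n=2$, then $J_0$ is quadratic and strictly convex. If $n\geq3$, then $\mathbb L\geq0$, and its kernel is spanned by a positive function $w_0$. Pairing the equation $\mathbb Lw=c\,w^{(n+2)/(n-2)}$ with $w_0$ gives $c=0$, so $w$ is the normalized multiple of $w_0$. The Hessian there is a positive multiple of $\int\dot w\,\mathbb L\dot w$. It is positive definite, because $w_0$ is not tangent to the constraint in (\ref{eq:J3}).
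\end{proof}

\subsubsection*{Reduction to finite dimensions}
Let $\phi_*\in\calK$. Let $Z$ be the kernel of $D\Gamma_0(\phi_*)$, and $Z^\perp$ its $L^2$-orthogonal complement in $\calX$.

\begin{lemma}
There are $\rho,\rho'>0$, depending only on $J_0$ and $\phi_*$, with the following property. For small $\e$ and $z\in Z$, $|z|\leq2\rho$, the function $\omega\mapsto J_\e(\phi_*+z+\omega)$ has a unique critical point $\omega(\e,z)$ in the open ball of radius $\rho'$ in $Z^\perp$, and attains its minimum on that ball there. The maps
\[
\Phi(\e,z)=\phi_*+z+\omega(\e,z),\qquad F(\e,z)=J_\e(\Phi(\e,z))
\]
are admissible. For $|z|<2\rho$, $\Phi(\e,z)$ is a critical point, or a local minimum, of $J_\e$ if and only if $z$ is one for $F(\e,\cdot)$.
\label{le:red}
\end{lemma}

\begin{proof}
The Hessian of $J_0$ at $\phi_*$ is nonnegative and elliptic, so it is at least $c\|\psi\|_{H^1}^2$ on $Z^\perp$. The integrands in (\ref{eq:V}) and (\ref{eq:E}) are of first order. Hence the Hessian of $J_\e$ at $\phi$, as a form on $H^1$, is uniformly continuous in $(\e,\phi)$ for bounded $\phi$. The function in the statement is therefore strictly convex if $\rho$, $\rho'$ and then $\e$ are small.

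Let $\pi$ be the orthogonal projection which annihilates $Z$. The critical point equation is $\pi\Gamma_\e(\phi_*+z+\omega)=0$. At $\e=0$ its linearization in $\omega$ is injective and of index zero, hence invertible. The implicit function theorem first gives $\omega(0,z)$, after we decrease $\rho$. Applied again along the compact set of these solutions, with parameters $(\e,\eta,z)$, it gives an admissible solution $\omega(\e,z)$. The remaining assertions follow from strict convexity.
\end{proof}

Suppose that $\calY<\calY_n$. Cover $\calK$ by finitely many of the open sets
\[
\calU_i=\{\phi_i+z+\omega:\ |z|<\rho_i,\ \|\omega\|<\rho_i'\},\qquad \phi_i\in\calK,
\]
and let $\Phi_i$, $F_i$ be the corresponding maps. Call a pair $(i,z)$ \emph{optimal} for $\e$ if it minimizes $F_i(\e,z)$ over all $i$ and all $|z|\leq\rho_i$. Optimal pairs exist by compactness.

\begin{lemma}
If $(i,z)$ is optimal for $\e$, the distance from $\Phi_i(\e,z)$ to $\calK$ tends to zero with $\e$. For small $\e$, $\Phi_i(\e,z)$ is a local minimum of $J_\e$.
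\label{le:opt}
\end{lemma}

\begin{proof}
We have $F_i(\e,\cdot)\to F_i(0,\cdot)$ uniformly, and $F_i(0,\cdot)\geq F_i(0,0)=\min J_0$. So any limit $(i,z)$ of optimal pairs has $\Phi_i(0,z)\in\calK$. This proves the first assertion. For small $\e$, it follows that $\Phi_i(\e,z)$ lies in the open set $\bigcup_j\calU_j$. By Lemma~\ref{le:red} and optimality, it minimizes $J_\e$ on this set.
\end{proof}

Both lemmas hold uniformly, with the same proofs, for a compact family of metrics with the same $h_0,h_1,h_2$. The dependence on the parameters of the family is smooth or analytic if the family is.

\section{Existence of CMC foliations}
We now prove Theorem~\ref{th:2}, beginning with a criterion for a family of CMC graphs to be a foliation.

\begin{lemma}
Let $z(\e)$, $0<\e<\e_0$, be a smooth curve of critical points of $F(\e,\cdot)$. Suppose that $z(\e)\to z_0$, with $|z_0|<2\rho$, and that $\e z'(\e)\to0$. Put $u(\e)=u_\e(\Phi(\e,z(\e)))$. Then for small $\e$ the graphs $x=\e\,u(\e)$ form a CMC foliation of bounded width, and $u(\e)\to u_0(\Phi(0,z_0))$.
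\label{le:fol}
\end{lemma}

\begin{proof}
The function $u(\e)\in\calC^{2,\alpha}$ depends smoothly on $(\e,\e\log\e,z(\e))$. So it converges to the stated positive limit, and $\e\,\del_\e u\to0$. Hence $\del_\e(\e u)=u+\e\,\del_\e u>0$ for small $\e$. Elliptic regularity, applied to the CMC equation and its derivatives in $\e$, shows that $u$ is smooth in $(\e,y)$ for $\e>0$. Therefore $(\e,y)\mapsto(\e u,y)$ is a diffeomorphism onto a neighborhood of infinity.
\end{proof}

\subsubsection*{Nondegenerate solutions and the case $\calY=0$}
Let $\phi_*$ be any nondegenerate critical point of $J_0$. By the implicit function theorem, $\Gamma_\e$ has exactly one zero in a fixed neighborhood of $\phi_*$ when $\e$ is small, and this zero is admissible. The proof of Lemma~\ref{le:fol} shows that the corresponding graphs form a foliation.

Conversely, by Proposition~\ref{pr:compact}, a CMC foliation of bounded width gives a continuous precompact curve $\phi(\e)$ of critical points of $J_\e$. Its limit set as $\e\to0$ is a nonempty compact connected set of critical points of $J_0$. If this set contains $\phi_*$, which is isolated, then $\phi(\e)\to\phi_*$, and the foliation is the one just constructed. This proves (iv).

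Part (i) follows from (iv) and Lemma~\ref{le:K}. The leaves are stable by Lemma~\ref{le:red} with $Z=0$.

\subsubsection*{The case of a convergent expansion}
We use the following facts from \cite{DM1}, \cite{DM2}. The structure $\RR_{\mathrm{an}}$, generated by the restrictions of analytic functions to compact cubes, is o-minimal. So is its extension $\RR_{\mathrm{an},\exp}$ by the exponential function. In both, a definable family of nonempty sets has a definable selection, and a definable function is analytic on each cell of a suitable finite cell decomposition. In particular, a definable function of $\e>0$ is analytic for small $\e$, has a definable derivative, and has a limit in $[-\infty,\infty]$ as $\e\to0$.

Suppose that $g$ has a convergent expansion. Each $F_i$ is then an analytic function of $(\e,\e\log\e,z)$, so it is definable in $\RR_{\mathrm{an},\exp}$ for small $\e$ and $|z|\leq\rho_i$. The set of $(\e,i,z)$ with $(i,z)$ optimal for $\e$ is therefore definable. Choose a definable selection $(i(\e),z(\e))$. For small $\e$, the index $i$ is constant and $z(\e)$ is analytic. Being bounded, $z(\e)$ converges.

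Each component of $\e z'(\e)$ also has a limit in $[-\infty,\infty]$. If one of these limits were nonzero, that component of $z$ would diverge at least logarithmically. Hence $\e z'(\e)\to0$. Lemmas~\ref{le:opt} and~\ref{le:fol} now give a foliation by stable leaves with limit in $\calK$. This proves (ii).

\subsubsection*{The case of a generic smooth metric}
Fix $h_0,h_1,h_2$. These determine $J_0$, the sets $\calU_i$ and the maps $\Phi_i(0,\cdot)$. We first find how $h_3$ enters the reduced functions.

For smooth $g$ we have $m=1+\calO(x^2)$, so $u_\e(\phi)=u_0(\phi)+\calO(\e^2)$. Also $k=\kappa_2+\kappa_3x+\calO(x^2)$, where $\kappa_3-\frac32\tr^{h_0}h_3$ depends only on $h_0,h_1,h_2$. Since $dJ_0$ vanishes on $Z^\perp$ at $\Phi_i(0,z)$, formula (\ref{eq:E}) gives
\begin{equation}
F_i(\e,z)=F_i(0,z)+\e\Big(F_i^1(z)+\int(\tr^{h_0}h_3)\,\Psi_i(z)\Big)+\e^2R_i(\e,z).
\label{eq:Fexp}
\end{equation}
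Here $F_i^1$ depends only on $h_0,h_1,h_2$, the function $R_i$ is smooth, and
\[
\Psi_i(z)=\frac32\int_1^{u_0(\Phi_i(0,z))}t^{2-n}\,dt .
\]
The map $z\mapsto\Psi_i(z)\in L^2$ is a composition of immersions. By compactness, there are $f_1,\ldots,f_N\in\calC^\infty(\del M)$ such that every
\[
P_i(z)=\Big(\int f_1\Psi_i(z),\ldots,\int f_N\Psi_i(z)\Big)
\]
is an immersion of $\{|z|\leq2\rho_i\}$ into $\RR^N$.

Let $f\in\calC^\infty(\del M)$, and put $f_a=f+\sum a_jf_j$ for $a\in\RR^N$. It suffices to find arbitrarily small $a^0$, and a neighborhood of $f_{a^0}$, such that the conclusion holds whenever $\tr^{h_0}h_3$ lies in that neighborhood. The union of these neighborhoods is then $\calG$.

\medskip\noindent{\bf Polynomial models.}
Let $g_a$ be the metric with
\[
h(x)=h_0+h_1x+h_2x^2+\tfrac1nf_ah_0\,x^3 .
\]
Its reduced functions $F_i(\e,z,a)$ are analytic. Choose an optimal pair $(i,z)(\e,a)$ definably in $\RR_{\mathrm{an}}$. By cell decomposition, any ball of parameters contains a ball $B$ such that, for some $\e_1>0$, the index $i$ is constant and $z$ is analytic on $(0,\e_1)\times B$. We now drop the index.

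We apply Paw\l ucki's Puiseux theorem with parameters \cite{Pa}. It states that if $z$ is bounded, analytic and definable in $\RR_{\mathrm{an}}$ on $(0,\e_1)\times B$, then for some integer $p\geq1$ the map $\zeta(\tau,a)=z(\tau^p,a)$ extends analytically to a neighborhood of $(0,a^0)$, for every $a^0$ outside a nowhere dense subset of $B$. Fix such an $a^0$.

Write $\e=\tau^p$. By Lemma~\ref{le:opt}, $\Phi(0,\zeta(0,a))\in\calK$, and $\zeta(\tau,a)$ is a local minimum of $F(\e,\cdot,a)$. So the Hessian $S$ of this function at $\zeta$ is nonnegative. Differentiating $d_zF(\e,\zeta,a)=0$ in $a$ and using (\ref{eq:Fexp}) gives
\[
S\,\del_a\zeta=-\e\,\big(dP(\zeta)^T+\calO(\e)\big).
\]
Now $\del_a\zeta$ is bounded and $dP^T$ is uniformly surjective. Hence $S$ is invertible with $\|S^{-1}\|\leq C/\e$, that is,
\begin{equation}
S\geq c\,\e\qquad\mbox{for $(\tau,a)$ near $(0,a^0)$, $\tau>0$}.
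\label{eq:S}
\end{equation}

\medskip\noindent{\bf Comparison with the models.}
Let $g$ be any smooth metric with the given $h_0,h_1,h_2$, and let $\tilde F$ be its reduced function. By (\ref{eq:Fexp}),
\begin{equation}
\tilde F(\e,z)-F(\e,z,a)=\e\,\big(E(z)-(a-a^0)\cdot P(z)+\e R(\e,z,a)\big),
\label{eq:diff}
\end{equation}
where $R$ is smooth and $E(z)=\int(\tr^{h_0}h_3-f_{a^0})\Psi(z)$. Let $Q(z)$ be a smooth right inverse of $dP(z)^T$, and consider the equation
\[
a-a^0=Q(z)\big(dE(z)+\tau^pd_zR(\tau^p,z,a)\big),\qquad z=\zeta(\tau,a).
\]
If $\tr^{h_0}h_3$ is close to $f_{a^0}$, then $E$ is small in $\calC^2$. At $\tau=0$ the right side is then a contraction in $a$, so there is a solution with $|a-a^0|\leq C\|E\|_{\calC^2}$. The smallness required here does not depend on $R$. The implicit function theorem continues this to a smooth solution $a(\tau)$ for small $\tau$.

Put $z(\e)=\zeta(\tau,a(\tau))$. By construction the $z$-differential of (\ref{eq:diff}) vanishes at $z(\e)$ when $a=a(\tau)$. So $z(\e)$ is a critical point of $\tilde F(\e,\cdot)$. By (\ref{eq:S}) and (\ref{eq:diff}), the Hessian of $\tilde F$ there is at least $\e\,(c-C\|E\|_{\calC^2}-o(1))$. After shrinking the neighborhood of $f_{a^0}$, this is positive for small $\e$, so $z(\e)$ is a local minimum.

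Finally, $z$ is smooth in $\tau$ up to $\tau=0$, so $\e\,dz/d\e=(\tau/p)\,dz/d\tau\to0$. Lemma~\ref{le:fol} gives a foliation by stable leaves, with limit $\Phi(0,\zeta(0,a(0)))\in\calK$. This proves (iii) and completes the proof of Theorem~\ref{th:2}. \qed

\section{Metrics without CMC foliations}

\subsubsection*{The round sphere}
We prove Theorem~\ref{th:3}(i). Take polar coordinates $(r,y)$ on $\HH^{n+1}$, and let $\sigma$ be the round metric on $S^n$. Put $V=X_0=\cosh r$, so that $X_1=y_1\sinh r$, and write $g=e^{2f}g_\HH$ with $f=X_1V^{-n-3}$. In the variable $s=\log\coth(r/2)$,
\[
g_\HH=\frac{ds^2+\sigma}{\sinh^2s},\qquad V=\coth s,\qquad f=\frac{y_1\sinh^{n+2}s}{\cosh^{n+3}s}.
\]
So $g$ has an analytic compactification, which differs from the hyperbolic one by $\calO(s^{n+2})$. The normal form is obtained by solving a noncharacteristic analytic equation of first order. It is therefore analytic, with $h(x)=(1-x^2/4)^2\sigma+\calO(x^{n+2})$. This gives the stated properties of $g$.

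Suppose that $g$ has a CMC foliation. Let $\Sigma=\del\Omega$ be a leaf and $H$ its mean curvature for $g$. All other geometric quantities will refer to $g_\HH$, and limits are taken as the leaf goes to infinity. Let $A$ be the shape operator of $\Sigma$, $\hat H$ its trace, and $\nu$ the unit normal. Then
\begin{equation}
H\to n,\qquad\hat H=e^fH-n\,\del_\nu f=H+\calO(V^{-n-2}).
\label{eq:Hhat}
\end{equation}
Since $\Hess\,V=Vg_\HH$, we have
\begin{equation}
\Hess_\Sigma V=V\,\mathrm{Id}-V_\nu A,\qquad\Delta_\Sigma V=nV-\hat HV_\nu .
\label{eq:mink}
\end{equation}
We show that the leaves approach geodesic spheres, whose centers may drift. We then contradict a balancing formula of Kazdan-Warner type; such an identity is used in \cite{NT} to center the leaves.

\medskip\noindent{\bf The leaves are convex.}
We use the weighted Reilly argument of Qiu and Xia \cite{QX} for the Heintze-Karcher inequality of Brendle \cite{Br}. Solve $\Delta v=(n+1)v$ in $\Omega$ with $v=1$ on $\Sigma$, so that $0<v\leq1$. The tensor $T=\Hess\,v-v\,g_\HH$ is trace-free and divergence-free. Hence
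\[
\dv\big(T(V\nabla v-(v-1)\nabla V)\big)=V|T|^2 .
\]
On $\Sigma$ we have $T(\nu,\nu)=n-\hat Hv_\nu$, and Green's formula gives $\int_\Sigma Vv_\nu=\int_\Sigma V_\nu$. Using $(n-\hat Hv_\nu)^2\geq0$ and then (\ref{eq:mink}), we obtain
\begin{align*}
\int_\Omega V|T|^2&=\int_\Sigma Vv_\nu(n-\hat Hv_\nu)\leq n\int_\Sigma\Big(\frac{nV}{\hat H}-V_\nu\Big)\\
&=n\int_\Sigma\Big(\frac1{\hat H}-\frac1H\Big)\Delta_\Sigma V\leq C\int_\Sigma V^{-n-1}.
\end{align*}
The last integral tends to zero, by the area bound in Lemma~\ref{le:limit} and because $V^{-n-1}$ is integrable on $\HH^{n+1}$.

Let $\Omega_\infty$ be any limit as in Lemma~\ref{le:limit}. Near a regular boundary point, Schauder estimates show that $v$ subconverges smoothly up to the boundary. The limit has $T=0$. The tangential part of this equation is $v_\nu A=\mathrm{Id}$, and the trace of $A$ is $n$, so $A=\mathrm{Id}$ on the regular part of $\del\Omega_\infty$.

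Every tangent cone of $\del\Omega_\infty$ is then an area minimizing boundary with flat regular part, hence a hyperplane. So $\del\Omega_\infty$ has no singular points. It follows that $A\to\mathrm{Id}$ uniformly on the leaves. By Hadamard's theorem, applied in the Klein model, $\Omega$ is eventually convex.

Each $\Omega_\infty$ is therefore a horoball. The segments joining the base points to the origin subconverge to a ray in $\Omega_\infty$ starting on its boundary. The only such ray is the normal one. Thus $\langle\nu,\del_r\rangle\to1$ uniformly, and $\Sigma$ is a graph $s=U(y)$ with $|dU|\to0$.

\medskip\noindent{\bf The shape of the leaves.}
Put $\tilde\sigma=\sigma+dU^2$, $W=(1+|dU|^2)^{1/2}$, $a=\max U$ and $\xi=U/a$. The area element of $\Sigma$ is $(1+o(1))U^{-n}dV_\sigma$, both $V$ and $V_\nu$ equal $(1+o(1))U^{-1}$, and
\begin{equation}
WA=\cosh U\;\mathrm{Id}+\sinh U\;\tilde\sigma^{-1}\nabla^2U .
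\label{eq:A}
\end{equation}
The Codazzi equation gives $\dv A^\circ=\frac{n-1}nd\hat H$, where $A^\circ$ is the trace-free part. Pair $A^\circ$ with the first identity in (\ref{eq:mink}) and integrate by parts twice. Since $\Delta_\Sigma V=o(V)$, we get from (\ref{eq:Hhat})
\[
\int_\Sigma V_\nu|A^\circ|^2=-\frac{n-1}n\int_\Sigma(\hat H-H)\,\Delta_\Sigma V=o(a).
\]
By (\ref{eq:A}) this says that $\int_{S^n}U^{1-n}|(\tilde\sigma^{-1}\nabla^2U)^\circ|^2=o(a)$. As $U\leq a$, $n\geq2$ and $\tilde\sigma\to\sigma$, it follows that
\[
\|(\nabla^2\xi)^\circ\|_{L^2}\leq o(1)\,(1+\|\xi\|_{H^2}).
\]
Let $\Pi$ be the projection onto spherical harmonics of degree at most one. Bochner's formula on $S^n$ reads
\[
\int|(\nabla^2\xi)^\circ|^2=\frac{n-1}n\int\big((\Delta\xi)^2-n|d\xi|^2\big),
\]
and so $\|\xi-\Pi\xi\|_{H^2}\leq C\|(\nabla^2\xi)^\circ\|_{L^2}$. Since $0<\xi\leq1$, a subsequence of $\xi$ converges in $H^2$ to a nonnegative function $c_0+c\cdot y$.

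This limit is not zero. At a minimum of $U$, (\ref{eq:A}) gives $\hat H\geq n$. By (\ref{eq:Hhat}), $\hat H\geq n-CU^{n+2}$ everywhere. The trace of (\ref{eq:A}) then gives $\tilde\sigma^{ij}\nabla_i\nabla_j\xi\geq-C\xi$. By the local maximum principle \cite[Theorem 9.20]{GT}, $1=\max\xi\leq C\|\xi\|_{L^2}$. Hence the limit is nonzero, and being nonnegative it has $c_0>0$.

\medskip\noindent{\bf The balancing formula.}
Let $Y=X_1\del_{X_0}+X_0\del_{X_1}$, a Killing field of $g_\HH$. Along its flow, the derivative of the $g$-area of $\Sigma$ is $H$ times the derivative of the $g$-volume of $\Omega$. Thus
\[
\int_\Sigma Y(e^{nf})=H\int_\Omega Y(e^{(n+1)f})=-H\int_{\HH^{n+1}\setminus\Omega}Y(e^{(n+1)f}).
\]
The second equality holds because the field $(e^{(n+1)f}-1)Y$ is $\calO(V^{-n-1})$, and so has no flux at infinity. Now
\[
Yf=V^{-n-2}-(n+3)X_1^2V^{-n-4}=s^{n+2}(q+o(1)),\qquad q=1-(n+3)y_1^2 .
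\]
The left side is therefore $n\int qU^2+o(a^2)$, and the right side is $-\frac{n(n+1)}2\int qU^2+o(a^2)$. Hence $\int q\,\xi^2\to0$.

On $S^n$, the averages of $y_1^2$, $y_1^2y_2^2$ and $y_1^4$ are $\frac1{n+1}$, $\frac1{(n+1)(n+3)}$ and $\frac3{(n+1)(n+3)}$. So
\[
\int_{S^n}q\,(c_0+c\cdot y)^2=-\frac{2|S^n|}{n+1}\,(c_0^2+c_1^2)<0 .
\]
This contradiction proves Theorem~\ref{th:3}(i). \qed

\subsubsection*{A smooth metric with nonround conformal infinity}
We prove Theorem~\ref{th:3}(ii). Let $\overline M$ be the quotient of $D^2\times S^{n-1}$ by the free involution which is a reflection on the disc and the antipodal map on the sphere. On the boundary circle it acts by $\theta\mapsto-\theta$, where $\theta\in\RR/2\pi\mathbb Z$. With $\sigma$ now the round metric of $S^{n-1}$, set
\[
h^0(x)=\Lambda^2\,\frac{d\theta^2}{n-2}+\Lambda^{-2}\sigma,\qquad\Lambda=1+\frac{x^2}4 .
\]
The Schouten tensor of $h_0=h^0(0)$ is $\frac12\sigma-\frac{d\theta^2}{2(n-2)}$, so this defines a weakly Poincar\'e-Einstein end.

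We need two known facts about the double cover of $\del M$, which is the product of $S^{n-1}$ with a circle of length $2\pi/\sqrt{n-2}$. First, the product metric is, up to scale, the only metric of constant scalar curvature in its conformal class \cite{Sc}; see also \cite{CCR}. Second, the Yamabe quotient exceeds its minimum by at least a constant times the fourth power of the normalized $H^1$ distance to the constants \cite{Fr}.

Thus $\phi=0$ is the only critical point of $J_0$. The space $Z$ is the kernel of $\Delta_{h_0}+n-2$ on the quotient, which is spanned by $\cos\theta$. We identify $z\cos\theta$ with $z\in\RR$.

For $h^0$ we have $\del_x\kappa=-(n-2)x\Lambda^{-2}$. By (\ref{eq:H}), the linearized mean curvature operator of the CMC hypersurface $\{x=\e\}$ is $\e(\Delta_{h^0(\e)}+(n-2)\Lambda^{-2})$. It annihilates $\cos\theta$ for every $\e$, so $\del_z^2F(\e,0)=0$. The symmetry $\theta\mapsto\theta+\pi$ makes $F$ even in $z$. Together with the quartic lower bound, this gives
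\begin{equation}
\del_zF(\e,z)=(b+o(1))\,z^3\quad\mbox{as }(\e,z)\to0,\qquad b>0 .
\label{eq:cubic}
\end{equation}

\medskip\noindent{\bf Perturbation in one shell.}
Let $p_1,p_2\in\calC_c^\infty((\frac12,4))$. For small parameters $\ell>0$, $s_1$, $s_2$, replace $h^0$ by $e^{2p/n}h^0$, where
\[
p=p_{\ell,s_1,s_2}=\ell^2\big(s_1\,p_1(x/\ell)\cos\theta+s_2\,p_2(x/\ell)\big).
\]
This adds $s_1k_1(x/\ell)\cos\theta+s_2k_2(x/\ell)$ to $k$, where $k_i(t)=p_i'(t)/t$.

Take $\e=\tau\ell$ with $1\leq\tau\leq2$. On the graph $x=\e u$ we have $x/\ell=\tau u$. So $J_\e$ and $\Gamma_\e$ are smooth in $(\ell,\tau,s_1,s_2,\phi)$ up to $\ell=0$. The proof of Lemma~\ref{le:red} gives a reduced function $F$ which is smooth in all these parameters, and which detects all critical points in a fixed neighborhood of $\phi=0$. At $\ell=0$ the functional is
\[
J_0(\phi)+\int_{\del M}\int_1^{u_0(\phi)}t^{1-n}\big(s_1k_1(\tau t)\cos\theta+s_2k_2(\tau t)\big)\,dt .
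\]
Now $u_0(\Phi(0,z))=1-z\cos\theta+\calO(z^2)$. The volume constraint allows us to replace $t^{1-n}k_2(\tau t)$ by $t^{-n-1}(t^2k_2(\tau t)-k_2(\tau))$. So at $\ell=s_1=s_2=z=0$,
\[
\del_z\del_{s_1}F=-k_1(\tau)\int\cos^2\theta,\qquad
\del_z^2\del_{s_2}F=\big(2k_2(\tau)+\tau k_2'(\tau)\big)\int\cos^2\theta .
\]
By solving linear ordinary differential equations on $[1,2]$ and cutting off, choose $p_1,p_2$ so that these two quantities equal $b(6\tau-9)$ and $-3b$ there. When $s_1=0$, $F$ is still even in $z$. With (\ref{eq:cubic}) we obtain
\begin{equation}
b^{-1}\del_zF=(1+o(1))\,z^3-(3+o(1))\,s_2z+(6\tau-9+o(1))\,s_1
\label{eq:fold}
\end{equation}
as $(\ell,s_1,s_2,z)\to0$, uniformly in $\tau$.

\medskip\noindent{\bf Infinitely many shells.}
Let $\ell_j=10^{-j}$ and $\delta_j=e^{-1/\ell_j}$, and take
\[
h=e^{2p/n}h^0,\qquad p=\sum_{j\geq1}p_{\ell_j,\delta_j^3,\delta_j^2}.
\]
The shells $\{\frac12\ell_j<x<4\ell_j\}$ are disjoint, and $p$ is smooth and vanishes to infinite order at $x=0$. Any extension of the resulting metric to $M$ is smooth and weakly Poincar\'e-Einstein.

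Suppose that it has a CMC foliation of bounded width. By Theorem~\ref{th:2}(iv), $u(\e)\to1$. So for large $j$, the leaves with $\e=\tau\ell_j$, $1\leq\tau\leq2$, lie in the $j$th shell. They give a continuous curve $z=\delta_j\zeta_j(\tau)$ of critical points of $F$, with $z\to0$ uniformly as $j\to\infty$. By (\ref{eq:fold}), $\zeta_j$ is bounded and
\[
\zeta_j^3-3\zeta_j=9-6\tau+o(1).
\]
The local extreme values of $\zeta^3-3\zeta$ are $\pm2$. Hence $\zeta_j(1)>2$ and $\zeta_j(2)<-2$. By continuity, $\zeta_j$ takes the value $1$ at some time and the value $-1$ at a later time. But $\zeta_j=1$ forces $\tau=\frac{11}6+o(1)$, while $\zeta_j=-1$ forces $\tau=\frac76+o(1)$. This contradiction proves Theorem~\ref{th:3}(ii). \qed

\subsubsection*{The case where $\kappa_1$ changes sign}
We prove Theorem~\ref{th:4}. Choose two closed coordinate balls $\{|y|\leq\rho\}$, $\rho\leq1$, with $\kappa_1>0$ on the first and $\kappa_1<0$ on the second. Over these, consider respectively the graphs of
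\[
U_t^+=t+b|y|^2\quad(0<t\leq b\rho^2),\qquad U_t^-=t\,(\rho^2-|y|^2)^2\quad(0<t\leq b).
\]
Both families satisfy $U+|\nabla^2U|\leq Cb$ and $|dU|^2\leq CbU$. By (\ref{eq:H2}), $H=n-U(\kappa_1+\calO(b))$ wherever $U>0$. Fix $b$ so small that $H<n$ for the first family and $H>n$ for the second, and let $\delta<b\rho^4$.

Suppose that $\Omega$ is a domain as in the theorem, whose boundary has constant mean curvature $H_0$. The graph of $U_t^+$ lies in the interior of $\Omega$ for $t=b\rho^2$, and its boundary does so for all $t$. Its center leaves $\Omega$ as $t\to0$. At the first contact it touches $\del\Omega$ from inside, so $H_0<n$.

The graph of $U_t^-$ misses $\Omega$ for small $t$ and meets it for $t=b$. At the first contact it touches $\del\Omega$ from outside, so $H_0>n$. This is a contradiction. \qed

\end{document}
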